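\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Continuity of Fuglede--Kadison determinants]{Continuity of Fuglede--Kadison determinants over the Heisenberg group and related nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
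Let $A$ be a square matrix over the complex group ring of a group whose finite subgroups have bounded order. L\"uck asked whether the Fuglede--Kadison determinant of $A$ is continuous in its coefficients when its support is confined to a fixed finite set. We prove this for the finitely generated two-step nilpotent groups whose commutator forms have rank at most two, and for their finite extensions. For the Heisenberg group we find the optimal estimates. Near an injective matrix the spectral mass below $t$ is uniformly $O(1/\log^2 t)$, and the determinant has modulus of continuity $O(1/|\log t|)$. Both rates are attained.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a countable group and $A=\sum_g A_g\,g$ be an $m\times m$ matrix over $\CC[G]$. Then $A$ acts on $\ell^2(G)^m$ by left multiplication, and we call $A$ \emph{injective} if this operator is. The \emph{spectral density} $F_A(t)$ is the von Neumann dimension of the spectral subspace of $|A|=(A^*A)^{1/2}$ for $[0,t]$, so that $0\le F_A\le m$. The (regular) \emph{Fuglede--Kadison determinant} is
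\[
 \Delta(A):=\exp\int_{[0,\infty)}\log t\,dF_A(t),
\]
with value $0$ when the integral is $-\infty$ (see \cite{LuckBook} for background).

When $G=\ZZ^n$ this is the Mahler measure of the Laurent polynomial $\det A$. Boyd \cite{Boyd} proved that Mahler measure is continuous on polynomials of bounded degree, and it is even H\"older continuous \cite[App.~A]{DH}. For a finite set $S\subset G$, let $\cM_S$ denote the space of $m\times m$ matrices supported in $S$. L\"uck asked whether $\Delta$ is continuous on $\cM_S$ whenever the finite subgroups of $G$ have bounded order (\cite[Question~9.11]{LuckTwist}, \cite[Question~6.7]{LuckSurvey}). Some restriction on torsion is necessary \cite[Rem.~9.12]{LuckTwist}. Boyd's theorem gives a positive answer for virtually abelian groups, and Liu \cite{Liu} proved continuity along the families obtained by twisting a fixed matrix by positive characters.

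The simplest nilpotent group that is not virtually abelian is the discrete Heisenberg group
\[
 \HH=\langle x,y,z : yx=zxy,\ z\text{ central}\rangle .
\]
Small singular values are already troublesome here: Kammeyer \cite{Kammeyer} recently used this group to disprove the determinant approximation conjecture. We answer L\"uck's question for $\HH$ and for the following larger class of groups.

\begin{definition}\label{def:rank}
Let $G$ be finitely generated, torsion-free, and nilpotent of class at most two. The elements having a positive power in $[G,G]$ form a central subgroup $Z\cong\ZZ^N$, and $G/Z\cong\ZZ^n$. The commutator defines $N$ alternating forms on $\ZZ^n$. We say that $G$ has \emph{symplectic rank at most two} if every real linear combination of these forms has rank at most two.
\end{definition}

\begin{theorem}\label{thm:main}
Suppose that $G$ has a finite-index subgroup of symplectic rank at most two. Then $\Delta$ is continuous on $\cM_S$ for every $m$ and every finite $S\subset G$. Furthermore, there is a $\gamma=\gamma(G)>0$ such that every injective $A_0\in\cM_S$ has a neighborhood on which
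\begin{align}
 F_A(t)&\le C\,(\log 1/t)^{-1-\gamma}\qquad(0<t\le 1/2),\label{eq:density}\\
 |\log\Delta(A)-\log\Delta(B)|&\le C\,\bigl(\log 1/\|A-B\|\bigr)^{-\gamma}\label{eq:modulus}
\end{align}
hold with a single constant $C$.
\end{theorem}

\begin{theorem}\label{thm:heis}
If $G$ contains $\HH$ with finite index, then \eqref{eq:density} and \eqref{eq:modulus} hold with $\gamma=1$. For $G=\HH$ both estimates are sharp up to the value of $C$.
\end{theorem}

The bound \eqref{eq:density} with $\gamma=0$ is of the log-H\"older type found by Craig and Simon \cite{CS}. It just fails to control the integral defining $\Delta$, so the problem is to gain a power of the logarithm.

The closest earlier work concerns Lyapunov exponents. Deninger \cite{Deninger} and Lind and Schmidt \cite{LS} expressed determinants over $\HH$ through the exponents of quasi-periodic cocycles, and continuity theorems for such exponents are proved in \cite{BJ,AJS,DK}. These offer another route to qualitative continuity when $G$ has an abelian normal subgroup with cyclic quotient and $A$ has a transfer matrix. They do not give the rates in Theorem~\ref{thm:heis}. Nor do they apply to the free two-step nilpotent group on three generators, which Theorem~\ref{thm:main} covers. We do not use them. We also do not settle L\"uck's question in general, and \S\ref{sec:questions} explains where our method stops.

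Both proofs start from a finitely supported vector that $A$ nearly annihilates, and produce so many others that the log-H\"older bound is violated. For Theorem~\ref{thm:main}, Mahler's inequality \cite{Mahler} and the Ronkin function let us move the central character very close to a torsion point of small order. There the group ring embeds in matrices over an almost commutative ring, and the vector can be localized in frequency. For Theorem~\ref{thm:heis} we instead localize the vector in space with an exponential weight, and apply an uncertainty principle.

\begin{corollary}\label{cor:brown}
Let $G$ be as in Theorem~\ref{thm:main}. Then the Brown measure of $A\in\cM_S$ depends weakly continuously on $A$. If $f\in\ZZ[G]$ is injective, then the entropy of the principal algebraic action defined by $f$ is a computable real number.
\end{corollary}

\section{Examples}\label{sec:examples}

We write $\TT=\RR/\ZZ$ and $e(s)=e^{2\pi i s}$.

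\begin{example}
Alternating forms on $\ZZ^3$ have rank at most two. Hence Theorem~\ref{thm:main} applies to every two-step nilpotent group with three generators. An alternating form vanishing on a hyperplane also has rank at most two. Hence the theorem applies to $\ZZ^d\rtimes_T\ZZ$ whenever $(T-I)^2=0$. Theorem~\ref{thm:heis} applies to the fundamental group of every closed $3$-manifold with Nil geometry.
\end{example}

The next example proves the sharpness assertion in Theorem~\ref{thm:heis}. Its mechanism is the familiar lowest Landau level of the honeycomb lattice. Logarithmic spectral densities over some non-nilpotent solvable groups were found by Kotowski and Vir\'ag \cite{KV}.

\begin{example}\label{ex:sharp}
For $\theta,s\in\TT$ let $\HH$ act on $\ell^2(\ZZ)$ by
\begin{equation}\label{eq:schrodinger}
 (x\xi)(l)=e(s+l\theta)\xi(l),\qquad (y\xi)(l)=\xi(l+1),\qquad z\xi=e(\theta)\xi .
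\end{equation}
The regular representation is the direct integral of these, and the trace is the integral over $(\theta,s)$ of any one diagonal matrix entry.

Let $f=y-1-x$, which is injective by \cite{Linnell}, and let $\theta>0$ be small. Consider a maximal interval of integers $l$ on which $s+l\theta\in[0,1/2]$ modulo $1$. On this interval take a nonzero solution of $\xi(l+1)=(1+e(s+l\theta))\xi(l)$, and put $\xi=0$ elsewhere. Now $|1+e(\cdot)|$ is greater than $1$ on $[0,1/3)$ and less than $1$ on $(1/3,1/2]$. So at both ends of the interval $|\xi|$ is smaller than its maximum by a factor exponential in $1/\theta$. Hence $\|f\xi\|\le\frac12e^{-c/\theta}\|\xi\|$ for some absolute $c>0$.

It follows that the spectral projection $E$ of $|f|$ for $[0,e^{-c/\theta}]$ satisfies $\langle E\xi,\xi\rangle\ge\frac34\|\xi\|^2$. The intervals are disjoint and occur with frequency $\theta$, so the mean diagonal entry of $E$ is at least $3\theta/4$. Integrating over $0<\theta\le c/\log(1/t)$ gives $F_f(t)\ge c'/\log^2t$ for small $t$. Consequently
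\[
 \log\Delta(f^*f+t^2)-\log\Delta(f^*f)=\int\log\Bigl(1+\frac{t^2}{\lambda^2}\Bigr)dF_f(\lambda)
 \ge 2F_f(t^2)\log\frac1t\ge\frac{c'}{2\log(1/t)} .
\]
In particular $\Delta$, unlike Mahler measure, is not H\"older continuous.
\end{example}

\section{Twisted group rings and finite sections}\label{sec:sections}

Restriction to a subgroup of finite index $d$ turns $A$ into a matrix of size $md$ and multiplies $F_A$ by $d$. This operation is linear and keeps supports in a fixed finite set. Regarding $A$ as a matrix over a larger group does not change $F_A$, so an abelian group may be replaced by its product with $\HH$. To prove \eqref{eq:density} we may therefore assume that $G$ is as in Definition~\ref{def:rank} with $N\ge1$.

Fix an injective $A_0\in\cM_S$ and let $A$ range over a small neighborhood of $A_0$. After scaling, $\sum_g\|A_g\|\le1$. Positive constants $c,C$ may change from line to line. They may depend on $G$, $S$, $m$ and $A_0$, but not on $A$ or on the parameters $\theta$, $L$, $k$ below. We use the maximum norm $|\cdot|$ on $\ZZ^n$, $\RR^n$, $\CC^n$ and $\TT^n$, and put $Q_L=\{a\in\ZZ^n:|a|\le L\}$.

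Lift a basis of $G/Z$ to $x_1,\dots,x_n\in G$, and put $x^a=x_1^{a_1}\cdots x_n^{a_n}$. Then $x^ax^b$ is the product of $x^{a+b}$ and an element $\beta(a,b)\in Z=\ZZ^N$ that is bilinear in $a$ and $b$. For $\theta\in\RR^N$ let $\cA_\theta$ be the $*$-algebra with a basis of unitaries $U_a$, $a\in\ZZ^n$, satisfying
\[
 U_aU_b=e\bigl(\theta\cdot\beta(a,b)\bigr)U_{a+b}.
\]
The coefficient of $U_0$ is a trace $\tau$ on $\cA_\theta$, so matrices over $\cA_\theta$ also have spectral densities. The image of $A$ is $A_\theta=\sum_{a\in Q_r}A_a(\theta)U_a$, where $r$ depends only on $S$ and the $A_a(\theta)$ are trigonometric polynomials of bounded degree. Taking the Fourier transform on $Z$ gives
\begin{equation}\label{eq:fibers}
 F_A(t)=\int_{\TT^N}F_{A_\theta}(t)\,d\theta .
\end{equation}

A \emph{column} is a finite sum $\psi=\sum\psi_aU_a$ with vector coefficients. We write $\|\psi\|_1$ and $\|\psi\|_2$ for the norms of the sequence $(\|\psi_a\|)$, and $\|\psi\|\le\|\psi\|_1$ for the operator norm. For a square matrix $B$ and a column $\phi$ over $\cA_\theta$, and for $\lambda>0$,
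\begin{equation}\label{eq:variational}
 \|B\phi\|\le t\lambda\quad\Longrightarrow\quad F_B(t)\ge\tau\bigl(\one_{[\lambda,\infty)}(|\phi|)\bigr).
\end{equation}
Indeed, $\phi$ is bounded below by $\lambda$ on the indicated spectral subspace. The image is a closed submodule of the same dimension on which $B$ has norm at most $t$.

We first recall the standard comparison with finite boxes.

\begin{lemma}\label{lem:box}
Let $B$ be an $m\times m$ matrix over $\cA_\theta$ supported in $Q_r$. Restrict $\psi\mapsto B\psi$ to columns supported in $Q_L$, and let $n_L(t)$ count the singular values of this map that are at most $t$. Then
\[
 \bigl|\,n_L(t)/|Q_L|-F_B(t)\bigr|\le C_0/L
\]
for all $t\ge0$ and $L\ge1$, where $C_0$ depends only on $m$, $n$ and $r$.
\end{lemma}

\begin{proof}
Tile a large cube by $K^n$ translates of $Q_L$. Right multiplication by the $U_a$ shows that the compressions of $B^*B$ to the tiles are unitarily equivalent. Their direct sum differs from the compression to the large cube by a matrix of rank $O(K^nL^{n-1})$, which bounds the difference of the eigenvalue counting functions. As $K\to\infty$, the normalized moments of the large compression converge to those of $B^*B$. This proves the estimate at continuity points of $F_B$, and right continuity gives it for all $t$.
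\end{proof}

For $u\in\RR^n$ define the \emph{tilt} $\psi^u=\sum e^{u\cdot a}\psi_aU_a$, and similarly for matrices. This is the twisting used in \cite{LuckTwist,Liu}. It preserves products, and it changes the $\ell^2$-norm of an element supported in $Q_L$ by a factor of at most $e^{nL|u|}$.

\begin{lemma}\label{lem:logholder}
There is a trigonometric polynomial $P=P_A$ on $\TT^N$ of degree at most $C$ such that
\begin{equation}\label{eq:sublevel}
 \operatorname{meas}\{\theta:|P(\theta)|<e^{-k}\}\le Ce^{-ck}\qquad(k>0),
\end{equation}
and such that for $L\ge1$ and all columns $\psi$ supported in $Q_L$,
\begin{equation}\label{eq:exponential}
 \|A_\theta\psi\|_2\ge|P(\theta)|\,e^{-CL}\|\psi\|_2 .
\end{equation}
Consequently there is a constant $C_1\ge1$ such that
\begin{equation}\label{eq:logholder}
 F_{A_\theta^u}(e^{-k})\le C_1/k\qquad\text{whenever } |u|\le3 \text{ and } |P(\theta)|\ge e^{-k/2}.
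\end{equation}
\end{lemma}

\begin{proof}
Choose $R$ with $m|Q_R|>(m-1)|Q_{R+r}|$. Consider the map $b\mapsto bA_\theta$ from rows supported in $Q_R$ to rows supported in $Q_{R+r}$. Its matrix has entries in $\CC[Z]$, viewed as trigonometric polynomials in $\theta$. The kernels of $A_0$ and $A_0^*$ have the same von Neumann dimension, so for $A=A_0$ this matrix is injective over $\CC[Z]$. Hence some maximal minor is nonzero. Let $P$ be this minor for general $A$. It has bounded degree, and $\max|P|\ge c$ near $A_0$. In one variable \eqref{eq:sublevel} follows by factoring, and the general case follows by applying this one variable at a time.

Suppose that $P(\theta)\ne0$. Our map has norm at most $1$, so its least singular value is at least $|P(\theta)|$. By the choice of $R$, for each $i$ its image contains a nonzero row whose entries vanish except in position $i$. Thus there are $f_i\in\cA_\theta$ and rows $b_i$ with
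\[
 b_iA_\theta=(0,\dots,f_i,\dots,0),\qquad\|f_i\|_2=1,\qquad\|b_i\|_1\le C/|P(\theta)| .
\]
The $i$th entry $\xi$ of $\psi$ therefore satisfies $\|f_i\xi\|_2\le C\|A_\theta\psi\|_2/|P(\theta)|$.

Tilting toward a vertex of the Newton polytope makes $f_i$ lopsided in the sense of \cite{Purbhoo}: one coefficient of $f_i^v$ exceeds in modulus the sum of the moduli of the others. The possible coefficient sequences lie on a compact sphere, so we can arrange that $|v|\le C$ and that the excess is at least $c$. Then $\|f_i^v\xi^v\|_2\ge c\|\xi^v\|_2$, whence $\|f_i\xi\|_2\ge e^{-CL}\|\xi\|_2$. This proves \eqref{eq:exponential}.

After increasing $C$, the same inequality holds for $A_\theta^u$ with $|u|\le3$. If $|P(\theta)|\ge e^{-k/2}$, then $n_L(e^{-k})=0$ for $L=\lfloor ck\rfloor$, and Lemma~\ref{lem:box} gives \eqref{eq:logholder}. For bounded $k$ the assertion is trivial.
\end{proof}

\section{Trigonometric polynomials}\label{sec:trig}

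Here we collect three estimates from potential theory. Let $\Psi(s)=\sum_{a\in Q_D}\Psi_a\,e(a\cdot s)$ be nonzero, where $D\ge1$ and the coefficients lie in any finite-dimensional normed space. The function $v=\log\|\Psi\|$ is plurisubharmonic on $\CC^n$. For $s\in\RR^n$ put
\[
 v_\rho(s)=\max\{v(\zeta):\zeta\in\CC^n,\ |\zeta-s|\le\rho\}.
\]

\begin{lemma}\label{lem:flat}
For $0<\varepsilon<1$ and $0<\rho\le1$ we have $\int_{\TT^n}(v_\rho-v)\le C_{n,\varepsilon}\,D\rho^{1-\varepsilon}$.
\end{lemma}

\begin{proof}
Denote the integral by $I(\rho)\ge0$. The Ronkin function $R(y)=\int_{\TT^n}v(s+iy)\,ds$ satisfies
\begin{equation}\label{eq:ronkin}
 R(y)\le R(0)+2\pi nD|y| .
\end{equation}
To see this, multiply $\Psi$ by $e(\pm Ds_j)$ to obtain a polynomial in $e(\pm s_j)$, and use that circular means of subharmonic functions increase with the radius. The maximum principle similarly gives $v(s+iy)\le\max_{\TT^n}v+2\pi nD|y|$. Mahler's inequality \cite{Mahler}, applied to linear functionals of $\Psi$, gives $\max_{\TT^n}v\le R(0)+2nD\log2$. Hence $I(\rho)\le C_nD(1+\rho)$ for all $\rho>0$.

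Let $K=(4n)^{1/\varepsilon}$, and let $\bar v(s)$ be the mean of $v$ over the distinguished boundary of the polydisc of radius $K\rho$ about $s$. At points within $\rho$ of $s$, the Poisson kernel of this polydisc is at least $p=\bigl(\frac{K-1}{K+1}\bigr)^n\ge1-2n/K$. Therefore $v_\rho\le(1-p)v_{K\rho}+p\,\bar v$. Integrating and using \eqref{eq:ronkin}, we obtain
\[
 I(\rho)\le\frac{2n}{K}\,I(K\rho)+2\pi nDK\rho .
\]
Thus $J(\rho)=I(\rho)/(D\rho^{1-\varepsilon})$ satisfies $J(\rho)\le\frac12J(K\rho)+2\pi nK$ for $\rho\le1$. Since $J$ is bounded on $[1,K]$ in terms of $n$ and $\varepsilon$, iteration proves the lemma.
\end{proof}

The second estimate is a form of the Remez inequality.

\begin{lemma}\label{lem:remez}
Suppose that $\max_{\TT^n}\|\Psi\|=1$ and $0<k\le D$. Then $\|\Psi\|\ge e^{-k}$ on a subset of $\TT^n$ of measure at least $\bigl(k/(32nD)\bigr)^n$.
\end{lemma}

\begin{proof}
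First let $n=1$, and let $h/4$ be the measure of the set in question. We may assume that $h\le1/2$. The polynomial $\sum\Psi_a\zeta^{a+D}$ has degree at most $2D$. On the circle $|\zeta|=1-h$ the Poisson kernel is at most $2/h$, so the polynomial has norm at most $e^{-k/2}$ there. Hence $1\le(1-h)^{-2D}e^{-k/2}\le e^{4Dh-k/2}$, which gives $h/4\ge k/(32D)$. For general $n$, start at a maximum point, apply this to each variable in turn with $k/n$ in place of $k$, and use Fubini's theorem.
\end{proof}

The third is a form of the two-constants theorem.

\begin{lemma}\label{lem:window}
Let $v$ be plurisubharmonic on $\CC^N$, let $\theta\in\RR^N$, and suppose that $v(\theta)$ is finite and $v_\rho(\theta)\le v(\theta)+x$. Let $\theta_0\in\RR^N$ with $|\theta_0-\theta|\le\rho/4$, and let $0<w\le\rho/4$. Then there is a real $\theta'$ with $|\theta'-\theta_0|\le w$ and
\[
 v(\theta')\ge v(\theta)-C_N\,x\log^N(\rho/w).
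\]
\end{lemma}

\begin{proof}
On the polydisc the function $d=v(\theta)+x-v$ is nonnegative and superharmonic in each variable. In the first variable, let $g$ be the Green potential, for the disc of radius $\rho$, of the uniform probability measure on the real segment of radius $w$ about the first coordinate of $\theta_0$. Then $g\le1+\log(2\rho/w)$ everywhere, and $g\ge\log2$ at the center. By the minimum principle, the minimum of $d$ on the segment is at most $C\log(\rho/w)\,d(\theta)$. Move the first coordinate to a minimum point, and repeat with the other coordinates.
\end{proof}

\section{Nearly rational central characters}\label{sec:rational}

In this section we show that near a torsion point of order $q$, a single approximate null vector forces spectral mass of order roughly $1/q$. The distance to the torsion point is only polynomially small, while the singular values are exponentially small, so we cannot simply replace $\theta$ by the torsion point.

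\begin{proposition}\label{prop:amplify}
There is a $K=K(n)\ge2$ such that the following holds for all large $L$. Let $\sqrt L\le k\le L$, let $q\ge1$, and let $|\theta-\theta_0|\le L^{-K}$ with $\theta_0\in q^{-1}\ZZ^N$. Suppose that a nonzero column $\psi$ supported in $Q_L$ satisfies $\|A_\theta\psi\|_2\le e^{-3k}\|\psi\|_2$. Then
\[
 F_{A_\theta}(e^{-k})\ge c\,q^{-1}(k/L)^n .
\]
\end{proposition}

\begin{proof}
The integer alternating form $q\theta_0\cdot(\beta(a,b)-\beta(b,a))$ has rank at most two. So $\ZZ^n$ has a basis all but two of whose members lie in its kernel. Send the unitaries indexed by these two members to the cyclic shift on $\CC^q$ and a suitable power of $\operatorname{diag}(e(j/q))_{0\le j<q}$, and the others to the identity. This defines a $*$-representation $\pi$ of $\cA_{\theta_0}$ on $\CC^q$.

Put $\eta=\theta-\theta_0$. The map $U_a\mapsto\pi(U_a)\otimes U_a$ is a $*$-homomorphism $\cA_\theta\to M_q(\cA_\eta)$ preserving normalized traces. It takes $A_\theta$ to a matrix $B$ of size $mq$ with $F_B=qF_{A_\theta}$. Replace $\psi$ by the first column of its image. Since the $\pi(U_a)$ are unitary, we still have $\|B\psi\|_2\le e^{-3k}\|\psi\|_2$. It remains to prove that $F_B(e^{-k})\ge c(k/L)^n$. None of the estimates below depends on the size of $B$.

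Call $\Psi(s)=\sum\psi_a\,e(a\cdot s)$ the \emph{symbol} of $\psi$, and normalize so that $\max_{\TT^n}\|\Psi\|=1$. Put $\mu=(k/(32nL))^n\ge cL^{-n/2}$ and $\rho=L^{-n-4}$. Apply Lemma~\ref{lem:remez}, and Lemma~\ref{lem:flat} with $\varepsilon=1/2$ together with Markov's inequality. They give a set of $s\in\TT^n$ of measure at least $\mu/2$ on which
\[
 \|\Psi(s)\|\ge e^{-k}\qquad\text{and}\qquad\|\Psi(\zeta)\|\le2\|\Psi(s)\|\quad\text{for complex }|\zeta-s|\le\rho .
\]
Let $h=\rho/(16n)$, and choose a maximal $5h$-separated subset $s_1,\dots,s_J$ of this set. Then $\frac12\mu(10h)^{-n}\le J\le h^{-n}$. By Cauchy's estimate, the first partial derivatives of $\Psi$ have norm at most $4\|\Psi(s_j)\|/\rho$ within distance $\rho/2$ of $s_j$. In particular
\begin{equation}\label{eq:local}
 \|\Psi(s)-\Psi(s_j)\|\le\tfrac12\|\Psi(s_j)\|\qquad\text{if }|s-s_j|\le2h .
\end{equation}

Let $M=\lceil L^2h^{-2}\rceil$. Convolve the indicator of $\{|s|\le h/2\}$ with the probability density proportional to $\prod_i\cos^{2M}(\pi s_i)$. The result is a trigonometric polynomial $\chi$ with frequencies in $Q_M$ such that $0\le\chi\le1$, and for large $L$,
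\[
 \chi(s)\ge\tfrac12\ \text{ if }|s|\le h/4,\qquad\chi(s)\le e^{-2L}\ \text{ if }|s|\ge h .
\]
Let $g_j=\sum_b g_{j,b}U_b\in\cA_\eta$ have symbol $\chi(s-s_j)$, and put
\[
 g=\sum_{j=1}^J\frac{g_j}{\|\Psi(s_j)\|},\qquad\phi=\psi g .
\]
Note that $|g_{j,b}|\le1$ and $\|g\|_1\le L^Ce^k$.

Define a real matrix $T$ by $a\cdot Tb=\eta\cdot\beta(a,b)$, so its entries are $O(L^{-K})$. Summing first over $b$ or first over $a$ gives two formulas for the symbol $\Phi_j$ of $\psi g_j$:
\[
 \Phi_j(s)=\sum_a\psi_a\,e(a\cdot s)\,\chi(s-s_j+T^{\mathsf t}a)=\sum_bg_{j,b}\,e(b\cdot s)\,\Psi(s+Tb).
\]
The numbers $M$ and $1/h$ are bounded by powers of $L$ depending only on $n$. So for large $K$ all the shifts here have size at most $h$. If $|s-s_j|\ge2h$, the first formula gives $\|\Phi_j(s)\|\le|Q_L|e^{-2L}$. If $|s-s_j|<2h$, the second gives
\[
 \|\Phi_j(s)-\chi(s-s_j)\Psi(s)\|\le C|Q_M|\,L^{-K}M\rho^{-1}\|\Psi(s_j)\|\le\tfrac1{16}\|\Psi(s_j)\| ,
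\]
again for large $K$. For each $s$ the second case occurs for at most one $j$, and the other indices contribute at most $Je^k|Q_L|e^{-2L}\le1/16$ to the symbol $\Phi$ of $\phi$. By \eqref{eq:local} we conclude that $\|\Phi\|\le2$ everywhere, and that $\|\Phi\|\ge1/8$ within distance $h/4$ of each $s_j$. Hence
\[
 \nu:=\tau(\phi^*\phi)=\int\|\Phi\|^2\ge c\mu,\qquad\int\|\Phi\|^4\le4\nu .
\]

Expand $\tau((\phi^*\phi)^2)$ and $\int\|\Phi\|^4$ in the coefficients of $\phi$. These have norm at most $2$ and are supported in $Q_{2M}$. Corresponding terms differ only by a factor $1+O(L^{-K}M^2)$. A last increase of $K$ therefore gives $\tau((\phi^*\phi)^2)\le5\nu$. By the Cauchy--Schwarz inequality,
\[
 \tau\bigl(\one_{[\nu/2,\infty)}(\phi^*\phi)\bigr)\ge\frac{(\nu/2)^2}{5\nu}=\frac{\nu}{20}.
\]
Finally $\|B\phi\|\le\|B\psi\|_1\|g\|_1\le L^Ce^{-2k}\le e^{-k}\sqrt{\nu/2}$, because $k\ge\sqrt L$. Now \eqref{eq:variational} gives $F_B(e^{-k})\ge\nu/20\ge c(k/L)^n$.
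\end{proof}

\section{Continuity of determinants}\label{sec:continuity}

We now show that for most $\theta$, an excess of small singular values would survive a move to a nearly rational parameter, where Proposition~\ref{prop:amplify} rules it out.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L$ be a large integer, and put
\begin{gather*}
 \gamma=\frac1{20(n+1)(N+1)},\qquad k=L^{1-\gamma},\qquad q_0=L^{1-\frac1{2(N+1)}},\\
 \rho=L^{-1-\frac1{4N}},\qquad x=\frac{L^{-\gamma}}{\log^{N+1}L}.
\end{gather*}
Let $V=|Q_L|$ and $j=\lceil V/L\rceil$. Let $X(\theta)$ be the matrix of $\psi\mapsto A_\theta\psi$ on columns supported in $Q_L$, with singular values $\sigma_1(\theta)\le\dots\le\sigma_{mV}(\theta)$. Using operator norms of exterior powers, define
\[
 v^{(1)}=\frac1V\log\Bigl\|\bigwedge\nolimits^{mV}X\Bigr\|,\qquad
 v^{(2)}=\frac1V\log\Bigl\|\bigwedge\nolimits^{mV-j}X\Bigr\|,\qquad
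 v^{(3)}=\log|P| .
\]
By \eqref{eq:exponential} these are finite at real points where $P\ne0$, and there
\begin{equation}\label{eq:difference}
 v^{(1)}-v^{(2)}=\frac1V\sum_{i=1}^j\log\sigma_i .
\end{equation}
The entries of $X$ are trigonometric polynomials of degree at most $CL$, so its minors have degree at most $CVL$. Lemma~\ref{lem:flat}, with $\varepsilon$ small in terms of $N$, gives $\int(v^{(i)}_\rho-v^{(i)})\le CL^{-1/(8N)}$ for $i=1,2,3$.

Let $E$ be the set of $\theta\in\TT^N$ for which at least one of the following holds:
\begin{enumerate}
\item $v^{(i)}_\rho(\theta)>v^{(i)}(\theta)+x$ for some $i$;
\item $|P(\theta)|<e^{-k/24}$;
\item $q\theta$ is within $q_0^{-1/N}$ of $\ZZ^N$ for some integer $1\le q\le q_0L^{-\gamma}$.
\end{enumerate}
Each condition defines a set of measure at most $CL^{-\gamma}$, by Markov's inequality, by \eqref{eq:sublevel}, and by summing over $q$, respectively. We claim that
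\begin{equation}\label{eq:claim}
 \sigma_j(\theta)>e^{-k}\qquad\text{for }\theta\notin E .
\end{equation}

Suppose that this fails at $\theta\notin E$. By Dirichlet's theorem there is a positive integer $q\le q_0$ with $q\theta$ within $q_0^{-1/N}$ of $\ZZ^N$. Since (3) fails, $q>q_0L^{-\gamma}$. Hence there is a $\theta_0\in q^{-1}\ZZ^N$ with
\[
 |\theta-\theta_0|\le L^\gamma q_0^{-1-1/N}=L^{\gamma-1-\frac1{2N}}\le\rho/4 .
\]
Apply Lemma~\ref{lem:window} to $v^{(2)}+v^{(3)}$ with $w=L^{-K}$. It gives a real $\theta'$ within $L^{-K}$ of $\theta_0$ at which this sum has dropped by at most $Cx\log^NL=Ck/(L\log L)$. Since (1) fails, no $v^{(i)}$ has risen by more than $x$. So neither $v^{(2)}$ nor $v^{(3)}$ has dropped by more than $Ck/(L\log L)$.

In particular $|P(\theta')|\ge e^{-k/12}$. Also, \eqref{eq:difference} is at most $-jk/V\le-k/L$ at $\theta$, and hence at most $-jk/(2V)$ at $\theta'$. Thus $\sigma_1(\theta')\le e^{-k/2}$. Proposition~\ref{prop:amplify} and \eqref{eq:logholder}, both with $k/6$ in place of $k$, now give
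\[
 c\,L^{-1+\frac1{2(N+1)}-n\gamma}\le F_{A_{\theta'}}(e^{-k/6})\le CL^{-1+\gamma}.
\]
This is impossible for large $L$, because $(n+1)\gamma<1/(2(N+1))$. So \eqref{eq:claim} holds.

By \eqref{eq:claim} and Lemma~\ref{lem:box}, $F_{A_\theta}(e^{-k})\le C/L$ off $E$. On $E$ we use \eqref{eq:logholder} where it applies, and the bound $m$ elsewhere. Then \eqref{eq:fibers} and \eqref{eq:sublevel} give
\[
 F_A(e^{-k})\le\frac CL+\frac{CL^{-\gamma}}{k}+Ce^{-ck}\le\frac CL\le Ck^{-1-\gamma}.
\]
Since $F_A$ is monotone, this proves \eqref{eq:density}.

Return to the original group $G$. For $\varepsilon>0$ put $\ell_\varepsilon(A)=\int\log\max(t,\varepsilon)\,dF_A(t)$. Generalized singular values are $1$-Lipschitz in the operator norm \cite{FK}, so $|\ell_\varepsilon(A)-\ell_\varepsilon(B)|\le m\|A-B\|/\varepsilon$. Near $A_0$, and for $\varepsilon\le1/2$, estimate \eqref{eq:density} gives
\begin{equation}\label{eq:tail}
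 0\le\ell_\varepsilon(A)-\log\Delta(A)=\int_0^\varepsilon F_A(t)\,\frac{dt}t\le C(\log1/\varepsilon)^{-\gamma}.
\end{equation}
Taking $\varepsilon=\|A-B\|^{1/2}$ proves \eqref{eq:modulus}, and hence continuity at injective matrices. Finally, $\Delta=\inf_\varepsilon\exp\ell_\varepsilon$ is nonnegative and upper semicontinuous. It vanishes at every noninjective matrix, so it is continuous there as well.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:brown}]
The Brown measure of $A$ is $1/(2\pi m)$ times the Laplacian of the subharmonic function $\lambda\mapsto\log\Delta(A-\lambda)$. If $A_j\to A$ in $\cM_S$, then these functions are locally uniformly bounded above, and they converge pointwise by Theorem~\ref{thm:main}. Hence they converge in $L^1_{\mathrm{loc}}$, and their Laplacians converge weakly.

By Li and Thom \cite{LT}, the entropy in the second statement is $\log\Delta(f)$. For rational $\varepsilon$ we can compute $\ell_\varepsilon(f)$ to any precision from traces of polynomials in $f^*f$. The remaining error is controlled by \eqref{eq:tail}, where $C$ may be taken to be an integer.
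\end{proof}

\section{The sharp exponent for the Heisenberg group}\label{sec:heis}

Now let $G=\HH$, so that $n=2$ and $N=1$. For an integer $w\ge1$ let $Y(\theta,w)$ be the number of integers $j$ with $|j|\le w$ and $\operatorname{dist}(j\theta,\ZZ)\le1/w$. The next lemma is the uncertainty principle we need.

\begin{lemma}\label{lem:uncertainty}
If a column $\phi$ over $\cA_\theta$ is supported in a translate of $Q_w$, then
\[
 \|\phi\|^2\le C\,w\,Y(\theta,w)\,\|\phi\|_2^2 .
\]
Moreover, $\operatorname{meas}\{\theta\in\TT:Y(\theta,w)\ge\lambda\}\le C\lambda^{-2}$ for every $\lambda>0$.
\end{lemma}

\begin{proof}
After multiplying by a unitary, write $\phi=\sum_{|j|\le w}y^jp_j(x)$. Here the $p_j$ are vector-valued trigonometric polynomials of degree at most $w$, and $\sum\|p_j\|_2^2=\|\phi\|_2^2$. In the representation \eqref{eq:schrodinger}, $\phi$ is a band matrix whose $l$th column has entries $p_j(e(s+l\theta))$. Group the columns into blocks of $w$. Each row meets at most four blocks, so the squared norm is at most four times the largest squared Hilbert--Schmidt norm of a block.

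We bound the latter by Gallagher's large sieve argument (see \cite{Montgomery}). Divide $\TT$ into $w$ equal arcs. Each contains at most $Y(\theta,w)$ of the points $s+l\theta$ from one block. On each arc $\max\|p_j\|^2\le\int(w\|p_j\|^2+2\|p_j\|\|p_j'\|)$, and $\|p_j'\|_2\le2\pi w\|p_j\|_2$. Summing over the arcs and over $j$ proves the first assertion.

For the second, $Y(\theta,w)$ is at most the number of points in $[-1,1]^2$ of the lattice $\{(j/w,\,w(j\theta-p)):j,p\in\ZZ\}$, which has covolume one. This number is at most $C(1+1/\ell)$, where $\ell$ is the length of a shortest nonzero vector. We may assume that $\lambda$ is large. Then $Y(\theta,w)\ge\lambda$ gives an integer $1\le j\le Cw/\lambda$ with $\operatorname{dist}(j\theta,\ZZ)\le C/(w\lambda)$. Summing the measures over $j$ finishes the proof.
\end{proof}

Fix $\theta$ and a large $k$. For $0\le i\le3$ put
\[
 f_i=\sup_{|u|\le i}F_{A_\theta^u}\bigl(\exp(-4^{3-i}k)\bigr).
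\]

\begin{lemma}\label{lem:step}
Let $k^{-2}\le\delta\le C_1/k$. There is a positive integer $w\le C/(\delta\sqrt k)$, independent of $\theta$, such that for $0\le i\le2$,
\[
 f_i>\delta\quad\Longrightarrow\quad f_{i+1}\ge\frac c{w\,Y(\theta,w)} .
\]
\end{lemma}

\begin{proof}
Let $L=\lceil(C_0+C_1)/\delta\rceil$, so that $k\le L\le Ck^2$. Put $w=\lceil6L/\sqrt k\,\rceil$ and $k'=4^{2-i}k$. If $f_i>\delta$, then Lemma~\ref{lem:box} gives a tilt $B=A_\theta^v$ with $|v|\le i$ and a nonzero $\psi$ supported in $Q_L$ such that $\|B\psi\|_2\le e^{-4k'}\|\psi\|_2$. Let $h=k/(10L)\le1$. Since $B\psi$ is supported in $Q_{2L}$, we have
\[
 \|B^u\psi^u\|_2\le e^{-3k'}\|\psi^u\|_2\qquad\text{for }|u|\le h .
\]

The partial derivatives of $u\mapsto\log\|\psi^u\|_2^2$ are bounded by $2L$. So the mean of its Laplacian over $[-h,h]^2$ is at most $4L/h$. This Laplacian is four times the total variance of the probability distribution on $\ZZ^2$ proportional to $\|\psi_a\|^2e^{2u\cdot a}$. Hence for some $|u|\le h$ the variance is at most $10L^2/k$.

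Fix this $u$ and normalize so that $\|\psi^u\|_2=1$. By Chebyshev's inequality, the restriction $\phi$ of $\psi^u$ to some translate of $Q_w$ has $\tau(\phi^*\psi^u)=\|\phi\|_2^2\ge1/2$. Lemma~\ref{lem:uncertainty} gives $\|\phi\|^2\le\Gamma:=CwY(\theta,w)$. With $\lambda=1/(4\sqrt\Gamma)$, the H\"older and Cauchy--Schwarz inequalities give
\[
 2\lambda\le\tau(|\psi^u|)\le\lambda+\tau\bigl(\one_{[\lambda,\infty)}(|\psi^u|)\bigr)^{1/2}.
\]
Both $L$ and $\Gamma$ are bounded by powers of $k$, so $\|B^u\psi^u\|\le\|B^u\psi^u\|_1\le\lambda e^{-k'}$. By \eqref{eq:variational}, $F_{B^u}(e^{-k'})\ge\lambda^2=1/(16\Gamma)$. Since $|u+v|\le i+1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heis}]
As in \S\ref{sec:sections}, it suffices to prove \eqref{eq:density} for $G=\HH$. Let $\Omega$ be the set of $\theta$ with $|P(\theta)|\ge e^{-k/2}$. On $\Omega$ we have $f_0\le f_3\le C_1/k$ by \eqref{eq:logholder}.

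For $1\le t\le k$ put $\delta_i=C_1k^{-1}t^{i/3-1}$, and let $w_i$ be the integer that Lemma~\ref{lem:step} assigns to $\delta_i$. Suppose that $\theta\in\Omega$ and $f_0>\delta_0$. Since $f_3\le\delta_3$, there is an $i\le2$ with $f_i>\delta_i$ and $f_{i+1}\le\delta_{i+1}$. Then
\[
 Y(\theta,w_i)\ge\frac c{w_i\delta_{i+1}}\ge c\sqrt k\,\frac{\delta_i}{\delta_{i+1}}=c\sqrt k\,t^{-1/3}.
\]
By Lemma~\ref{lem:uncertainty}, the set of $\theta\in\Omega$ with $F_{A_\theta}(e^{-64k})>C_1/(kt)$ therefore has measure at most $Ct^{2/3}/k$. Integrating this bound and using \eqref{eq:fibers} and \eqref{eq:sublevel}, we obtain
\[
 F_A(e^{-64k})\le Ce^{-ck}+\frac{C_1}{k^2}+\int_1^k\frac{Ct^{2/3}}k\cdot\frac{C_1}{kt^2}\,dt\le\frac C{k^2}.
\]
This is \eqref{eq:density} with $\gamma=1$, and \eqref{eq:modulus} follows from \eqref{eq:tail} as before. Sharpness was shown in Example~\ref{ex:sharp}.
\end{proof}

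\section{Remarks and Questions}\label{sec:questions}

\subsection{Commutator forms of higher rank}
The hypothesis on the rank was used only to construct the representation $\pi$ in Proposition~\ref{prop:amplify}. If the commutator forms have rank at most $2\kappa$, the same construction gives dimension $q^\kappa$. Since $\theta$ can be moved by only about $1/L$, we must allow $q$ to be about $L^{N/(N+1)}$. The contradiction requires $q^\kappa$ to be smaller than $L$, that is, $\kappa N<N+1$. The five-dimensional Heisenberg group has $\kappa=2$ and $N=1$, and so lies exactly on the boundary.

\begin{question}
Is $\Delta$ continuous on $\cM_S$ for the five-dimensional Heisenberg group? For every finitely generated nilpotent group?
\end{question}

\subsection{The best exponent}
Every torsion-free nonabelian nilpotent group contains $\HH$. By Example~\ref{ex:sharp}, no such group can satisfy \eqref{eq:density} with $\gamma>1$. The value of $\gamma$ in \S\ref{sec:continuity} is much smaller than this.

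\begin{question}
Does Theorem~\ref{thm:main} always hold with $\gamma=1$?
\end{question}

\end{document}
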